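\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Gmp}[1]{{\mathbb{G}_m^{\wedge #1}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sm}{\mathrm{Sm}}
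\newcommand{\SmQP}{\mathrm{SmQP}}
\newcommand{\FEt}{\mathrm{FEt}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\heart}{\heartsuit}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic Tambara functors over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field. We compare normed motivic spectra in the heart of the effective homotopy $t$-structure with motivic Tambara functors, that is, effective homotopy modules with norms distributing over the finite \'etale transfers. Bachmann showed that the two notions agree if $k$ is perfect of characteristic $\ne 2$ and the exponential characteristic is inverted. We prove that they agree integrally over every field of characteristic $\ne 2$. In characteristic $2$ they never agree: the normed spectra are exactly the Tambara functors with $GW$-bilinear multiplication, and this condition is not automatic. The main input is that for a smooth variety $X$ over any field, the group $[\1,\Sigma^\infty_+X]$ is generated by transfers from separable points.
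\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Norms and normed spectra}
Bachmann and Hoyois \cite{BH} attach to a finite \'etale morphism $f\colon X\to Y$ a symmetric monoidal functor $f_\otimes\colon\SH(X)\to\SH(Y)$, which for a fold map is the smash product. A \emph{normed spectrum} over a field $k$ is an object $E\in\SH(k)$ with multiplications $f_\otimes E_X\to E_Y$ for all finite \'etale $f$ in $\Sm_k$, coherently compatible with composition and base change.

\subsection*{Effective homotopy modules and Tambara functors}
The very effective spectra determine a $t$-structure on $\SH(k)^\eff$. We write $\HI_0(k)=\SH(k)^{\eff\heart}$ for its heart, the category of \emph{effective homotopy modules}. Each $M\in\HI_0(k)$ has an underlying sheaf $X\mapsto M(X)$ on $\Sm_k$. This sheaf carries transfers $\tr_f$ along finite \'etale morphisms and an action of the classes $\lra{u}$ for $u\in\cO(X)^\times$.

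Following \cite[Definition 1]{Bac21}, a \emph{motivic Tambara functor} is an object $M\in\HI_0(k)$ with maps of sets $N_f\colon M(X)\to M(Y)$, for $f\colon X\to Y$ finite \'etale in $\Sm_k$. These maps must be compatible with identities, composition and base change, and must satisfy Tambara's distributivity law \cite{Tam} with respect to the finite \'etale transfers (see Definition \ref{def:operation}). Norms along fold maps make each $M(X)$ a commutative ring. Let $T(k)$ be the category of motivic Tambara functors, and let $\NAlg(\HI_0(k))$ be the category of normed spectra with underlying spectrum in $\HI_0(k)$. There is a forgetful functor
\[ \rho\colon\NAlg(\HI_0(k))\to T(k). \]
The main theorem of \cite[Corollary 43]{Bac21} says that if $k$ is perfect of exponential characteristic $e\ne2$, then $\rho$ restricts to an equivalence between the subcategories on which $e$ is invertible.

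\subsection*{Main results}
We describe $\rho$ over every field, with no integer inverted.

\begin{theorem*}[see Theorem \ref{thm:main}, Proposition \ref{prop:bilinear} and Example \ref{ex:counter}]
Let $k$ be any field. The functor $\rho$ is fully faithful.
\begin{enumerate}
\item If $\chr k\ne2$, then $\rho$ is an equivalence.
\item If $\chr k=2$, then $\rho$ is not an equivalence. Its essential image consists of those $M\in T(k)$ such that $(\lra{u}a)\cdot b=\lra{u}(a\cdot b)$ for all $X\in\Sm_k$, $u\in\cO(X)^\times$ and $a,b\in M(X)$.
\end{enumerate}
\end{theorem*}

One may also ask for norms only along the finite \'etale morphisms in a subcategory $\cC\subset\Sm_k$, for instance $\cC=\FEt_k$. The relevant algebraic objects are then Bachmann's Tambara functors of the second kind, which form a category $T^2_\cC(k)$. In \cite[Remark 46]{Bac21} he predicts that his theorem extends to this setting. We confirm this, again integrally and without perfectness.

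\begin{theorem*}[see Theorem \ref{thm:main}]
Let $\chr k\ne2$, and let $\cC\subset\Sm_k$ be a full subcategory containing $\Spec k$ and closed under finite \'etale extensions. Then $\NAlg_\cC(\HI_0(k))\to T^2_\cC(k)$ is an equivalence.
\end{theorem*}

The restrictions in \cite{Bac21} come from a generation statement \cite[Corollary 34]{Bac21} that is proved there only for perfect fields of characteristic $\ne2$. Our geometric input replaces it.

\begin{theorem*}[see Theorem \ref{thm:generation}]
Let $k$ be any field, $X\in\Sm_k$ and $n\ge0$. The group $[\1,\Sigma^\infty_+X\wedge\Gmp{n}]$ is generated by the classes $\tr_{L/k}(\xi\cdot x)$, where $L/k$ is finite and separable, $x\in X(L)$ and $\xi\in K_n^{MW}(L)$.
\end{theorem*}

We make no claim about base schemes of positive dimension.

Several parts of the argument have precedents. The reduction of the comparison to a statement about generators is taken from \cite{Bac21}. Over perfect fields, Shin \cite{Shin} identifies very effective normed spectra with normed grouplike framed motivic spaces. There the norms are compatible with all framed transfers by definition, whereas here the question is whether the \'etale transfers suffice. Over infinite perfect fields, the group $[\1,\Sigma^\infty_+X]$ was computed by Asok and Haesemeyer \cite{AH} for $X$ proper and $\chr k\ne2$, and by Ananyevskiy \cite{Ana} for curves. Moving to separable points appears in \cite[\S9]{GLL} for the index of a variety, and in \cite[Lemma 5.8]{DK} for framed correspondences to $\Gmp{n}$.

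We also need a strict homotopy invariance theorem over imperfect fields. Over perfect fields such theorems go back to Voevodsky \cite{Voe} and to Garkusha and Panin \cite{GP}. Suslin \cite{Sus} and Garkusha \cite{Gar} treat imperfect fields after inverting the characteristic, and a preprint of Druzhinin \cite{Dru} gives the integral statement for framed presheaves. We claim no priority for a result of this kind, but we include a short independent proof of the version we use. It follows Voevodsky's induction, with generic smoothness replaced by contraction at an inseparable point of $\A^1$.

\subsection*{Overview of the article}
Section \ref{sec:background} collects the results we quote. In Section \ref{sec:curves} we prove the generation theorem for curves, and in Section \ref{sec:strict} we prove strict homotopy invariance. Section \ref{sec:generation} combines the two to obtain the generation theorem in general. In Section \ref{sec:operations} we use it to identify maps $f_\otimes M_X\to M'_Y$ with distributive operations on sections. The comparison theorem follows in Section \ref{sec:main}. Section \ref{sec:two} deals with characteristic $2$.

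\subsection*{Use of $\infty$-categories}
We regard $\SH(-)$ as an $\infty$-category and use its six operations and its continuity property \cite[Appendix C]{Hoy14}. Higher coherences enter only in Lemma \ref{lem:discrete}, which disposes of them.

\section{Background and notation}\label{sec:background}

Throughout, $k$ is an arbitrary field. Smooth schemes are separated and of finite type. Sheaves and cohomology refer to the Nisnevich topology. Presheaves on $\Sm_k$ are extended to essentially smooth schemes by taking colimits. By a \emph{function field} we mean the function field of a connected smooth $k$-scheme. We write $\SmQP_X$ for the category of smooth quasi-projective $X$-schemes and $R_f$ for Weil restriction along $f$.

For $E\in\SH(k)$ and any noetherian $k$-scheme $Y$, put
\[ E_n(Y)=[\1_Y,E_Y\wedge\Gmp{n}],\qquad E(Y)=E_0(Y). \]
The graded ring $\1_*(Y)$ acts on $E_*(Y)$. A unit $u$ on $Y$ has classes $[u]\in\1_1(Y)$ and $\lra{u}\in\1_0(Y)$. An element $\phi\in(\Sigma^\infty_+X)_s(k)$ induces maps $\phi^*\colon E_r(X)\to E_{r+s}(k)$. We use the following facts.

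\begin{enumerate}[(B1)]
\item For every field $K$ we have $[\1_K,\Gmp{n}[i]]=0$ for $i>0$, and $\1_n(K)=K_n^{MW}(K)$. This group is generated by the products $[u_1]\cdots[u_n]$ if $n>0$. For $n=0$ it is $GW(K)$, which is generated by the $\lra{u}$. See \cite{Mor12}; imperfect fields are covered by continuity from the prime field.

\item The homotopy $t$-structure on $\SH(k)$ is detected by homotopy sheaves, and $\Sigma^\infty_+X$ is connective. The functor $M\mapsto(M_n)_{n\in\Z}$ identifies the heart with the category of \emph{homotopy modules}. These are sequences of strictly homotopy invariant sheaves with isomorphisms $M_n\simeq(M_{n+1})_{-1}$. Here $F_{-1}(B)=\ker(F(B\times\Gm)\to F(B\times1))$, and the isomorphism is multiplication by $[t]$. A section of a strictly homotopy invariant sheaf is determined by its values at the generic points. See \cite[\S5.2]{Mor03} and \cite[Lemma 6.4.4]{Mor05}. Perfectness is not needed, by \cite{Mor05}; see \cite[Theorem 2.3]{Hoy15}.

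\item The forgetful functor from $\SH(k)^\eff$ to motivic $S^1$-spectra is conservative and preserves colimits. It is left $t$-exact by adjunction and right $t$-exact by (B2); compare \cite[Propositions 4 and 5]{Bac17}. Hence $M\mapsto M(-)$ is a colimit-preserving functor from $\HI_0(k)$ to sheaves, with strictly homotopy invariant values. Put $\E V=\tau^\eff_{\le0}\Sigma^\infty_+V$, with tautological section $\iota\in\E V(V)$. The $\E V$ with $V$ affine generate $\HI_0(k)$, and $\E V(K)=(\Sigma^\infty_+V)(K)$ for every function field $K$.

\item For $q\colon A\to X$ finite \'etale, the transfer $\tr_q\colon E_n(A)\to E_n(X)$ comes from the equivalence $q_\#\simeq q_*$. It satisfies base change and the projection formula. For a finite separable field extension $L/K$, the element $\tr_{L/K}(1)\in GW(K)$ is the trace form \cite[Theorem 1.9]{Hoy14}.

\item The functor $f_\otimes$ commutes with base change and with sifted colimits. It sends $\Sigma^\infty_+V$ to $\Sigma^\infty_+R_fV$, and the Thom spectrum of a vector bundle $\mathcal V$ to that of $f_*\mathcal V$ \cite[\S\S3, 4]{BH}. Both $f_\otimes$ and pullbacks preserve very effective spectra and $\tau^\eff_{\le0}$-equivalences between them. Smooth pullbacks preserve the effective heart. See \cite[\S13]{BH} and \cite[Propositions 36 and 37]{Bac21}, which hold for arbitrary schemes.
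\end{enumerate}

\section{Separable cycles on curves}\label{sec:curves}

\begin{definition}
Let $K$ be a field, $X\in\Sm_K$ and $n\ge0$. A \emph{separable cycle} in $(\Sigma^\infty_+X)_n(K)$ is a finite sum of elements $\tr_{L/K}(\xi\cdot x)$, with $L/K$ finite separable, $x\in X(L)$ and $\xi\in K_n^{MW}(L)$.
\end{definition}

\begin{proposition}\label{prop:curve}
Let $C$ be a smooth curve over a field $K$ and let $n\ge0$. Every element of $(\Sigma^\infty_+C)_n(K)$ is a separable cycle.
\end{proposition}
\begin{proof}
We may assume that $C$ is connected and, by continuity, that $K$ is finitely generated over its prime field. Let $j\colon C\to\bar C$ be the regular projective model, $p\colon\bar C\to\Spec K$ the structure map, and $D=\bar C\setminus C$ with its reduced structure. Regular schemes of finite type over $K$ are essentially smooth over the prime field, so purity holds for closed immersions between them. Embedding $\bar C$ into projective space, we see that $p^!\1$ is the Thom spectrum of a virtual vector bundle of rank one.

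Let $U$ be the intersection of the open subschemes $\bar C\setminus S$, where $S$ runs through the finite sets of closed points \emph{of $C$} that are separable over $K$. There is at least one such point, say $c$, so $U$ is affine. It contains $D$.

\textbf{Line bundles on $U$.}
We claim that for a line bundle $\cL$ on $\bar C$ and a finite set $\Sigma$ of closed points of $U$, every trivialization of $\cL|_\Sigma$ extends to a trivialization of $\cL|_U$.

If $K$ is perfect, then $U$ is semilocal and this is clear. Otherwise $K$ is infinite. Enlarge $\Sigma$ so that it contains $D$. For $r\gg0$ the bundle $\cL(rc)$ has a section $s_0$ with the given values on $\Sigma$, and $\cL(rc-\Sigma)$ is very ample. Let $s_1$ vary over the sections of the latter bundle. At each geometric point of the smooth curve $\bar C\setminus\Sigma$, the vanishing of $s_0+s_1$ to order two is a condition of codimension two on $s_1$. So for general $s_1$, the zero scheme of $s_0+s_1$ is \'etale over $K$ and contained in $C$. It is then disjoint from $U$, which proves the claim.

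In particular $\cO(U)$ is a principal ideal domain, and units on $U$ can be given arbitrary nonzero values at finitely many closed points.

\textbf{Reduction to a vanishing statement.}
Put $\omega=p^!\1\wedge\Gmp{n}$ and $P=j_!j^*\omega$. Then $\Sigma^\infty_+C\wedge\Gmp{n}\simeq p_*P$, so the group in question is $[\1_{\bar C},P]$. For a separable closed point $x\in C$ we have $i_x^!P\simeq\Gmp{n}$. Localization and continuity give an exact sequence
\[ \bigoplus_{x\in C\text{ separable}}K_n^{MW}(K(x))\to[\1_{\bar C},P]\to[\1_U,P|_U], \]
in which the first map sends $\xi$ to $\tr_{K(x)/K}(\xi\cdot x)$. We must show that the last group is zero.

\textbf{Proof of the vanishing.}
Since $K_0(U)=\Z$, we have $\omega|_U\simeq\Gmp{n+1}[1]$. The localization triangle for $D$ thus gives an exact sequence
\[ \1_{n+1}(U)\to\1_{n+1}(D)\to[\1_U,P|_U]\to[\1_U,\Gmp{n+1}[1]]. \]
The first map is surjective. Indeed, a symbol $[u_1]\cdots[u_{n+1}]$ at one point of $D$ is lifted by extending the $u_i$ to units on $U$ with value $1$ at the other points of $D$.

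By (B1) and purity, the last group is the cokernel of the boundary map
\[ \partial\colon K^{MW}_{n+1}(K(C))\to\bigoplus_{x\in U\text{ closed}}K_n^{MW}(K(x)). \]
Let $g$ generate the ideal of $x$ in $\cO(U)$, and let $\xi\in\1_n(U)$. Then $\partial([g]\xi)$ is concentrated at $x$, where it equals $\xi|_x$ up to a fixed unit. The map $\1_n(U)\to K_n^{MW}(K(x))$ is surjective, because units lift. Hence $\partial$ is surjective.
\end{proof}

\section{Strict homotopy invariance}\label{sec:strict}

We isolate the transfers that we need. The axioms are a framed variant of those for Voevodsky's pretheories \cite{Voe}.

\begin{definition}
A \emph{framed curve} over $B\in\Sm_k$ is a scheme $U\in\Sm_k$ with an \'etale map $U\to\A^1_B$ and a function $h\in\cO(U)$ whose zero scheme $W$ is finite over $B$. We write $t\in\cO(U)$ for the coordinate of $\A^1$. A presheaf of abelian groups $G$ on $\Sm_k$ has \emph{curve transfers} if it is equipped with homomorphisms $\tau_h\colon G(U)\to G(B)$, one for each framed curve, such that the following hold.
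\begin{enumerate}[(T1)]
\item The $\tau_h$ commute with base change along all morphisms $B'\to B$ in $\Sm_k$.
\item If $U'\to U$ is \'etale and an isomorphism over $W$, then $\tau_{h|U'}(m|_{U'})=\tau_h(m)$.
\item If $U=U_1\amalg U_2$, then $\tau_h(m)=\tau_{h|U_1}(m|_{U_1})+\tau_{h|U_2}(m|_{U_2})$.
\item If $W$ is the image of a section $s\colon B\to U$, with ideal $I$, and $h\equiv t-s^*t$ modulo $I^2$, then $\tau_h=s^*$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:transfers}
For $E\in\SH(k)$ the presheaves $E_n$ have curve transfers; compare \cite{EHKSY}. Write $i\colon W\to U$ and $u\colon U\to B$ for the evident maps. The function $h$ defines a map $U/(U\setminus W)\to\A^1/\Gm$, hence a map $i_*\1\to\Sigma^{2,1}\1$ in $\SH(U)$. The form $dt$ gives $u_\#\simeq u_!\Sigma^{2,1}$. Since $W$ is finite over $B$, we obtain
\[ \1_B\to(ui)_*\1\simeq u_!i_*\1\to u_!\Sigma^{2,1}\1\simeq\Sigma^\infty_+U \]
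in $\SH(B)$, and $\tau_h$ is precomposition with this map. The construction commutes with base change along an arbitrary morphism of schemes. Properties (T2) and (T3) follow from excision.

For (T4), shrink $U$ so that $h=v\cdot(t-s^*t)$ for a unit $v$ with $v|_W=1$. Since $\lra{v}$ acts as the identity on $i_*\1$, we may assume that $v=1$. The map above factors canonically through $u_!i_*i^!u^!\1\simeq\1_B\xrightarrow{s}\Sigma^\infty_+U$. By excision and translation, the resulting endomorphism of $\1_B$ is the one for the framed curve $(\A^1_B,t)$. This is the identity, by the normalization of the purity equivalence.
\end{example}

\begin{lemma}\label{lem:coh-transfers}
If $F$ is a sheaf with curve transfers, then each presheaf $H^q(-,F)$ has curve transfers.
\end{lemma}
\begin{proof}
Let $(U,h)$ be a framed curve over $B$, with $i\colon W\to U$ and $\pi\colon W\to B$. Write $F_U$ and $F_B$ for the restrictions of $F$ to the small sites. For $B'$ \'etale over $B$, let $\Phi(B')$ be the colimit of $F(U')$ over the \'etale neighbourhoods $U'$ of $W_{B'}$ in $U_{B'}$. By (T1) and (T2), the transfers define a map $\Phi\to F_B$.

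A finite scheme over a henselian local scheme is a disjoint union of henselian local schemes. Therefore $\Phi\to\pi_*i^{-1}F_U$ is an isomorphism on stalks, and $\pi_*$ is exact. We define $\tau_h$ to be the composite
\[ H^q(U,F)\to H^q(W,i^{-1}F_U)\simeq H^q(B,\pi_*i^{-1}F_U)\to H^q(B,F). \]
Each of (T1)--(T4) for $F$ is an identity between the maps of sheaves $\pi_*i^{-1}F_U\to F_B$. By naturality it passes to cohomology.
\end{proof}

The transfers will be used only through the next lemma. Note that $Z$ need not be smooth.

\begin{lemma}\label{lem:excision}
Let $G$ be a homotopy invariant presheaf with curve transfers, $T\in\Sm_k$ affine, and $Z\subset\A^1_T$ the zero scheme of a monic polynomial. Let $\pi\colon Y\to\A^1_T$ be an affine \'etale neighbourhood of $Z$. After replacing $Y$ by an open neighbourhood of $Z$, the map
\[ G(\A^1_T\setminus Z)\oplus G(Y)\to G(Y\setminus Z) \]
is surjective.
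\end{lemma}
\begin{proof}
\textbf{A finite map.}
We first arrange that there is a finite $T$-morphism $w\colon Y\to\A^1_T$ vanishing on $Z$. By Zariski's main theorem, $Y$ is open in a finite $\PP^1_T$-scheme $\bar Y$. Then $Z$ is an effective Cartier divisor on $\bar Y$ with trivial normal bundle.

Since $Z$ is affine, the maps $H^1(\bar Y,\cO((r-1)Z))\to H^1(\bar Y,\cO(rZ))$ are surjective. These are noetherian $\cO(T)$-modules, so the maps are bijective for $r\gg0$. For such $r$ the bundle $\cO(rZ)$ has a section vanishing nowhere on $Z$. Together with the tautological section, it defines $v\colon\bar Y\to\PP^1_T$ with $v^{-1}(\infty)=Z$ as sets.

The closed set $v(\bar Y\setminus Y)$ misses $\infty$, so it lies in the zero locus of a monic polynomial $R$ of positive degree. Put $w=1/R(v)\colon\bar Y\to\PP^1_T$. The open subscheme $w^{-1}(\A^1_T)$ contains $Z$ and lies in $Y$. It is quasi-affine and proper over $\A^1_T$, hence finite over $\A^1_T$. We replace $Y$ by it.

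\textbf{The homotopy.}
The coordinate $t$ on $Y$ satisfies an equation $t^l+\sum_{i=1}^l c_i(w)t^{l-i}=0$ with $c_i\in\cO(T)[w]$. Fix $N\ge1$ larger than the degrees of all the $c_i$. Let $B$ be an affine $T$-scheme, $b\in\cO(B)$, and $Q\in\cO(B)[w]$ monic of degree $\ge N$. Then the zero scheme of $t-b+Q(w)$ on $Y\times_TB$ is finite over $B$. Indeed, substituting $t=b-Q(w)$ into the equation above shows that $w$ is integral over $\cO(B)$ on this scheme.

Apply this with $B=Y\times\A^1$. Write $t',w'$ for the functions $t,w$ on this second copy of $Y$, and $\lambda$ for the coordinate of $\A^1$. We obtain a framed curve $Y\times_TB$ over $B$, with function
\[ h=t-t'+w^N(w-\lambda w')^2. \]
If $h(y,y',\lambda)=0$ and $y\in Z$, then $\pi(y)=\pi(y')$, and so $y'=y$. Hence over $(Y\setminus Z)\times\A^1$ the zeros of $h$ satisfy $y\notin Z$. For $m\in G(Y\setminus Z)$ we can therefore form $\tau_h(\mathrm{pr}_1^*m)\in G((Y\setminus Z)\times\A^1)$. Its values at $\lambda=0$ and $\lambda=1$ agree.

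At $\lambda=0$ the function is $t-t'+w^{N+2}$. This framed curve is pulled back along $\pi$ from one over $\A^1_T$. By (T1), the value at $0$ comes from $G(\A^1_T\setminus Z)$.

At $\lambda=1$ the function is congruent to $t-t'$ modulo the square of the ideal of the diagonal $\Delta\subset Y\times_TY$. Its zero scheme is thus $\Delta\amalg W'$, where $W'$ is finite over $Y$ and contained in $(Y\setminus Z)\times_TY$. By (T1)--(T4), the value at $1$ is the sum of $m$ and the restriction of an element of $G(Y)$, namely the transfer of $m$ along $W'$. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $F$ be a sheaf with curve transfers and $q\ge1$, and suppose that $H^{q-1}(-,F)$ is homotopy invariant. Let $T$ be essentially smooth and henselian local, and let $Z\subset\A^1_T$ be the zero scheme of a monic polynomial. Then
\[ \partial\colon H^{q-1}(\A^1_T\setminus Z,F)\to H^q_Z(\A^1_T,F) \]
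is surjective.
\end{corollary}
\begin{proof}
Let $\xi\in H^q_Z(\A^1_T,F)$. The henselization of $\A^1_T$ along $Z$ is a finite disjoint union of henselian local schemes. So $\xi$ maps to zero in $H^q(Y,F)$ for some affine \'etale neighbourhood $Y$ of $Z$, and $\xi|_Y=\partial m$ with $m\in H^{q-1}(Y\setminus Z,F)$. All these data are defined over a smooth affine approximation of $T$.

By Lemmas \ref{lem:coh-transfers} and \ref{lem:excision}, after shrinking $Y$ we may write $m$ as the sum of the pullback of some $m_0\in H^{q-1}(\A^1_T\setminus Z,F)$ and a class defined on $Y$. Then $\xi=\partial m_0$ by Nisnevich excision.
\end{proof}

The following is the standard effacement argument \cite{CTHK}.

\begin{lemma}\label{lem:efface}
Let $F$ be a sheaf and $q\ge1$, and suppose that $H^q(-,F)$ is homotopy invariant. Let $V\subset\A^1_k$ be open and let $T$ be essentially smooth and henselian local. Then $H^q(V\times T,F)=0$.
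\end{lemma}
\begin{proof}
Suppose first that $T=\Spec K$ is a field. Every class on $V_K$ is supported on finitely many closed points. It therefore extends to $\A^1_K$, where it vanishes by homotopy invariance.

In general, represent the class on $V\times X$, where $T$ is the henselization of $X\in\Sm_k$ at a point $x$. By the first case it is supported on $V\times Z$, with $Z\subset X$ nowhere dense. We use Gabber's presentation lemma (\cite[Theorem 3.1.1]{CTHK}, and \cite{HK} for finite fields). It says that after shrinking $X$ around $x$, there is an \'etale map $X\to\A^1_S$, with $S$ smooth, which exhibits $X$ as an \'etale neighbourhood of a copy of $Z$ that is finite over $S$.

By excision, our class comes from a class on $V\times\PP^1_S$ that vanishes along $\infty$. By homotopy invariance the latter vanishes on $V\times(\PP^1\setminus0)_S$, hence along $1$, hence on $V\times\A^1_S$.
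\end{proof}

\begin{theorem}\label{thm:strict}
Over any field $k$, a homotopy invariant sheaf $F$ with curve transfers is strictly homotopy invariant.
\end{theorem}
\begin{proof}
We show that $H^n(-,F)$ is homotopy invariant by induction on $n$, for all $k$ and $F$ at once. Let $n\ge1$. For $Z\subset X$ closed, put
\[ \tilde H^q_Z(X,F)=\operatorname{coker}\bigl(H^q_Z(X,F)\to H^q_{Z\times\A^1}(X\times\A^1,F)\bigr). \]
The map is naturally split injective, so these groups satisfy excision and have long exact localization sequences. By induction they vanish for $q<n$. By noetherian induction on the support, it suffices to prove that $\tilde H^n_x(X_x,F)=0$ for every $X\in\Sm_k$ and $x\in X$, where $X_x$ is the local scheme at $x$.

Suppose that $x$ is a generic point. Every class in $H^n(\A^1_{k(x)},F)$ has finite support, and so is zero by Corollary \ref{cor:boundary}. From now on let $x$ have codimension $c\ge1$.

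\textbf{Reduction to a point of affine space.}
Choose \'etale coordinates $t_1,\dots,t_d$ near $x$. Order them so that the values of $t_{c+1},\dots,t_d$ form a transcendence basis of $k(x)/k$. Then $x$ is a closed point of a scheme $X_1$ that is \'etale over $\A^c_{K_1}$, where $K_1=k(t_{c+1},\dots,t_d)$.

Let $K$ be the separable closure of $K_1$ in $k(x)$. The point $x$ lifts to a point $x'$ of $X_1\times_{K_1}K$ with the same residue field. Let $z\in\A^c_K$ be its image. The extension $K(x')/K(z)$ is both separable and purely inseparable, hence trivial. By excision,
\[ \tilde H^n_x(X_x,F)\simeq\tilde H^n_z(\A^c_K,F). \]
Since $K$ is a function field, $F$ induces a homotopy invariant sheaf with curve transfers on $\Sm_K$. We work over $K$ for the rest of the proof. As $z$ is purely inseparable over $K$, we have $z=z_1\times z'$ as closed subsets, where $z_1\in\A^1$ and $z'\in\A^{c-1}$ are the projections of $z$.

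\textbf{Contraction at $z_1$.}
Put $V=\A^1\setminus z_1$ and $F'(T)=F(V\times T)/F(T)$. Since $V$ has a rational point, $F'$ is a direct summand of $F(V\times-)$, compatibly with transfers. So $F'$ is a homotopy invariant sheaf with curve transfers.

Consider the complex of sheaves $T\mapsto R\Gamma_{z_1\times T}(\A^1\times T,F)$ on $\Sm_K$, and let $\mathcal H^q$ be its cohomology sheaves. We have $\mathcal H^0=0$, because $F(\A^1\times T)=F(T)$ injects into $F(V\times T)$. For $1\le q\le n$, Corollary \ref{cor:boundary} shows that the stalk of $\mathcal H^q$ at a henselian local scheme $T$ is the cokernel of
\[ H^{q-1}(\A^1\times T,F)\to H^{q-1}(V\times T,F). \]
Thus $\mathcal H^1=F'$, and $\mathcal H^q=0$ for $2\le q\le n$ by Lemma \ref{lem:efface}. The hypercohomology spectral sequence with supports now gives natural isomorphisms
\[ H^n_{z\times T}(\A^c\times T,F)\simeq H^{n-1}_{z'\times T}(\A^{c-1}\times T,F'). \]
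Taking $T=\Spec K$ and $T=\A^1$, we get $\tilde H^n_z(\A^c,F)\simeq\tilde H^{n-1}_{z'}(\A^{c-1},F')$. The latter group is zero by induction.
\end{proof}

\section{Generators for effective homotopy modules}\label{sec:generation}

\begin{theorem}\label{thm:generation}
Let $k$ be any field, $X\in\Sm_k$ and $n\ge0$. Every element of $(\Sigma^\infty_+X)_n(k)$ is a separable cycle.
\end{theorem}
\begin{proof}
Let $M\in\SH(k)^\heart$ be the truncation of $\Sigma^\infty_+X$ for the homotopy $t$-structure, and let $\iota\in M(X)$ be the canonical map. By (B2), $M_n(k)=(\Sigma^\infty_+X)_n(k)$. We shall show that the separable cycles define a subobject of $M$.

For an \emph{arbitrary} field extension $K/k$ and $n\ge0$, let $G_n(K)\subset M_n(K)$ be the subgroup generated by the elements $\tr_{L/K}(\xi\cdot x^*\iota)$, with $L/K$ finite separable, $x\in X(L)$ and $\xi\in K_n^{MW}(L)$. By (B4), these subgroups are preserved by field extensions, by separable transfers, and by multiplication with $K_s^{MW}$ for $s\ge0$. Proposition \ref{prop:curve} therefore implies the following.
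\begin{itemize}
\item[($*$)] Let $C$ be a smooth curve over $K$ and $r,s\ge0$. Suppose that $m\in M_r(C)$ has values in $G_r$ at all closed points, and let $\phi\in(\Sigma^\infty_+C)_s(K)$. Then $\phi^*m\in G_{r+s}(K)$.
\end{itemize}
For $B\in\Sm_k$, let $N_n(B)\subset M_n(B)$ consist of those $m$ such that $b^*m\in G_n(K)$ for every field $K$ and every $b\in B(K)$.

\textbf{The $N_n$ are strictly homotopy invariant.}
Field-valued points lift along Nisnevich covers, so $N_n$ is a subsheaf of $M_n$. Like any subpresheaf of a homotopy invariant presheaf, it is homotopy invariant.

Let $(U,h)$ be a framed curve over $B$, let $m\in N_n(U)$, and let $b\in B(K)$. By Example \ref{ex:transfers}, we have $b^*\tau_h(m)=\phi^*(m|_{U_b})$ for some $\phi\in(\Sigma^\infty_+U_b)(K)$. This element lies in $G_n(K)$ by ($*$). So $N_n$ is stable under curve transfers, and Theorem \ref{thm:strict} applies.

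\textbf{The $N_n$ form a homotopy module.}
We claim that the isomorphism $M_n\simeq(M_{n+1})_{-1}$ identifies $N_n$ with $(N_{n+1})_{-1}$, for $n\ge0$. If $m\in N_n(B)$, then clearly $[t]m\in N_{n+1}(B\times\Gm)$.

Conversely, suppose that $m\in M_n(B)$ and $[t]m\in N_{n+1}(B\times\Gm)$. Let $b\in B(K)$. Then $[t]b^*m\in G_{n+1}(K(t))$. Spreading out, we find a nonempty open $V\subset\mathbb G_{m,K}$, a finite \'etale map $C\to V$, a morphism $x\colon C\to X$ and an element $\xi\in\1_{n+1}(C)$ such that
\[ [t]\,b^*m=\tr_{C/V}(\xi\cdot x^*\iota)\in M_{n+1}(V). \]
Let $\partial_0\colon M_{n+1}(V)\to M_n(K)$ be the boundary map for the point $0\in V\cup\{0\}$. It sends $[t]b^*m$ to $b^*m$, up to a unit of $GW(K)$. The operation $y\mapsto\partial_0\tr_{C/V}(\xi\cdot y)$ is a map $E(C)\to E_n(K)$ defined naturally for all $E\in\SH(K)$. By Yoneda's lemma it is $\phi^*$ for some $\phi\in(\Sigma^\infty_+C)_n(K)$. Thus $b^*m\in G_n(K)$ by ($*$), which proves the claim.

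\textbf{Conclusion.}
For $n<0$ define $N_n$ by contracting $N_0$. By (B2) we obtain a subobject $N\subset M$ in $\SH(k)^\heart$. Since $\iota\in N_0(X)$, the truncation map $\Sigma^\infty_+X\to M$ factors through $N$. Hence $N=M$, and in particular $M_n(k)=G_n(k)$.
\end{proof}

\begin{corollary}\label{cor:generators}
Let $V\in\Sm_k$ and let $K$ be a function field. Then $\E V(K)$ is generated by the elements $\tr_{L/K}(\lra{u}v^*\iota)$, with $L/K$ finite separable, $u\in L^\times$ and $v\in V(L)$. If $\chr k\ne2$, the elements with $u=1$ suffice.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm:generation} for $V_K$, combined with (B1) and (B3). Let $\chr k\ne2$. For $a\in L^\times$, the \'etale algebra $L[y]/(y^2-a)$ has trace form $\theta(a)=\lra{2}+\lra{2a}$. We have $\lra{u}=\theta(2u)-\theta(2)+1$, so the second claim follows from (B4).
\end{proof}

\section{Normed effective homotopy modules I: norm operations}\label{sec:operations}

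In this section we fix a finite \'etale morphism $f\colon X\to Y$ in $\Sm_k$ and objects $M,M'\in\HI_0(k)$. Let $\cT$ be either $(\Sm_k)_{/Y}$ or $\SmQP_Y$; the arguments are the same in both cases. For $T\in\cT$, write $f_T\colon X_T\to T$ for the base change of $f$, and $\Nm\colon\cO(X_T)^\times\to\cO(T)^\times$ for the usual norm.

\begin{definition}\label{def:operation}
An \emph{$f$-operation} from $M$ to $M'$ is a family of maps of sets $N_T\colon M(X_T)\to M'(T)$, natural in $T\in\cT$, that satisfies the following \emph{distributivity law}. Let $q\colon A\to X_T$ be finite \'etale, let $r\colon R\to T$ be its Weil restriction along $f_T$, and let $e\colon X_R\to A$ be the counit. Then
\[ N_T(\tr_qa)=\tr_rN_R(e^*a)\qquad\text{for all }a\in M(A). \]
We call $N$ \emph{homogeneous} if $N_T(\lra{u}a)=\lra{\Nm(u)}N_T(a)$ for all $u\in\cO(X_T)^\times$ and $a\in M(X_T)$.
\end{definition}

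Both conditions are linear in $N$, so the $f$-operations form an abelian group, and the homogeneous ones form a subgroup. An operation extends by colimits to finite \'etale schemes over the function fields of objects of $\cT$. By (B2) it is determined by its values on these function fields.

\begin{construction}
Let $\mu\in[f_\otimes M_X,M'_Y]$. For $a\colon\1\to M_{X_T}$ put $N^\mu_T(a)=\mu_T\circ f_{T\otimes}(a)\in M'(T)$.
\end{construction}

\begin{lemma}\label{lem:Nmu}
$N^\mu$ is a homogeneous $f$-operation.
\end{lemma}
\begin{proof}
Naturality holds because norms commute with base change.

Distributivity is the computation of \cite[Lemma 7.20]{BH}, which we recall. The object $\Sigma^\infty_+A\in\SH(X_T)$ is self-dual, via the pairing that collapses the complement of the diagonal in $A\times_{X_T}A$. The transfer $\1\to\Sigma^\infty_+A$ is the dual of $q$. The symmetric monoidal functor $f_{T\otimes}$ takes this pairing to the corresponding one for $R$, and it takes $q$ to $r$. Hence it takes the transfer of $q$ to the transfer of $r$. Finally, if we view $a\in M(A)$ as a map $\Sigma^\infty_+A\to M_{X_T}$, then $\mu_T\circ f_{T\otimes}(a)$ is the section $N^\mu_R(e^*a)\in M'(R)$.

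Homogeneity can be checked over function fields. The class $\lra{u}$ is the automorphism of $\1$ induced by multiplication by $u$ on the trivial line bundle. By (B5), $f_{T\otimes}\lra{u}$ is induced by multiplication by $u$ on $f_{T*}\cO$. Over a field, a linear automorphism induces the class of its determinant, which here is $\lra{\Nm(u)}$.
\end{proof}

\begin{theorem}\label{thm:represent}
The map $\mu\mapsto N^\mu$ is an isomorphism from $[f_\otimes M_X,M'_Y]$ onto the group of homogeneous $f$-operations from $M$ to $M'$. If $\chr k\ne2$, then every $f$-operation is homogeneous.
\end{theorem}
\begin{proof}
Put $\Phi(M)=[f_\otimes M_X,M'_Y]$. Let $\Psi(M)$ be the group of all $f$-operations if $\chr k\ne2$, and the group of homogeneous ones if $\chr k=2$. By Lemma \ref{lem:Nmu}, it suffices to show that $\Phi(M)\to\Psi(M)$ is bijective.

\textbf{The case $M=\E V$, with $V$ affine.}
Let $T_0=R_f(V\times X)\in\SmQP_Y$, with universal morphism $v_0\colon X_{T_0}\to V$. By (B5),
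\[ \Phi(\E V)\simeq[\Sigma^\infty_+T_0,M'_Y]=M'(T_0), \]
and this bijection sends $\mu$ to $N^\mu_{T_0}(v_0^*\iota)$. So it is enough to show that an operation $D\in\Psi(\E V)$ with $D_{T_0}(v_0^*\iota)=0$ is zero. By naturality, $D_T(v^*\iota)=0$ for all $T\in\cT$ and all $v\colon X_T\to V$.

Let $K$ be the function field of an object of $\cT$. For $Z\in\FEt_K$, let $P(Z)\subset\E V(Z)$ be the set of elements $\tr_q(\lra{u}v^*\iota)$, where $q\colon A\to Z$ is finite \'etale, $v\colon A\to V$ is a morphism and $u\in\cO(A)^\times$. If $\chr k\ne2$, we allow only $u=1$. The $P(Z)$ are submonoids, they are stable under pullback, and $P(Z\amalg Z')=P(Z)\times P(Z')$. By Corollary \ref{cor:generators}, $P(Z)$ generates $\E V(Z)$ as a group. Distributivity, together with homogeneity if $\chr k=2$, shows that $D_T$ vanishes on $P(X_T)$ for all $T\in\FEt_K$.

We now prove the following by induction on $j$. Let $T\in\FEt_K$ be connected, let $X_T=X'\amalg X''$ with $X'$ of degree $\le j$ over $T$, and let $a\in\E V(X_T)$ satisfy $a|_{X''}\in P(X'')$. Then $D_T(a)=0$.

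The case $j=0$ was just shown. In general, choose $b\in P(X')$ with $a|_{X'}+b\in P(X')$. Let $q\colon X_T\amalg X'\to X_T$ be the evident map. Then $\tr_q(a,b)\in P(X_T)$, so distributivity gives
\[ 0=\tr_rD_R(e^*(a,b)). \]
The scheme $R$ parametrizes sections of $q$. Equivalently, it parametrizes the open and closed subschemes of $X'$, a section corresponding to the locus where it lands in the second summand. The empty subscheme gives a component $T\subset R$, which contributes $D_T(a)$. Over any other component of $R$, the element $e^*(a,b)$ lies in $P$ on $X''$ and on a nonempty open and closed part of $X'$. Such a component contributes zero by induction. Hence $D_T(a)=0$.

Taking $T=\Spec K$ and $X''=\emptyset$, we find that $D=0$.

\textbf{The general case.}
Suppose that $M=\tau^\eff_{\le0}\colim_iM_i$ for a sifted diagram of objects $M_i\in\HI_0(k)$ for which the theorem holds. By (B5), $\Phi(M)=\lim_i\Phi(M_i)$. So the composite
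\[ \Phi(M)\to\Psi(M)\to\lim_i\Psi(M_i) \]
is bijective. The second map is injective, because by (B3) every element of $M(X_K)$, for $K$ a function field, comes from some $M_i(X_K)$. Hence both maps are bijective.

Any direct sum of objects $\E V$ with $V$ affine is a filtered colimit of such objects, so the theorem holds for these sums. An arbitrary $M$ is the cokernel of a map $P_1\to P_0$ between two such sums. It is then the truncation of the realization of the bar construction $[n]\mapsto P_0\oplus P_1^{\oplus n}$, and the theorem follows.
\end{proof}

The case $f=\id_{\Spec k}$ extends \cite[Remark 6]{Bac21} from characteristic zero to all fields.

\begin{corollary}
The morphisms $M\to M'$ in $\HI_0(k)$ are exactly the morphisms of the underlying sheaves that commute with the finite \'etale transfers and, if $\chr k=2$, with the classes $\lra{u}$. \qed
\end{corollary}

\section{Normed effective homotopy modules II: main theorem}\label{sec:main}

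Let $\cC\subset\Sm_k$ be a full subcategory containing $\Spec k$ and closed under finite \'etale extensions. Let $\Span(\cC)$ be the $(2,1)$-category of spans $X\xleftarrow{p}Y\xrightarrow{f}Z$ in $\cC$ with $f$ finite \'etale. Let $\mathcal E\to\Span(\cC)$ be the cocartesian fibration with fibres $\SH(X)$ on which such a span acts by $f_\otimes p^*$. A \emph{$\cC$-normed spectrum} is a section of $\mathcal E$ that is cocartesian over the backward maps \cite[\S7]{BH}. We write $\NAlg_\cC(\HI_0(k))$ for the full subcategory of those whose value at $\Spec k$ lies in $\HI_0(k)$.

\begin{lemma}\label{lem:discrete}
The category $\NAlg_\cC(\HI_0(k))$ is equivalent to the following $1$-category. An object is an $M\in\HI_0(k)$ with classes $\mu_f\in[f_\otimes M_X,M_Y]$, for $f\colon X\to Y$ finite \'etale in $\cC$, such that
\begin{enumerate}[(a)]
\item $\mu_\id=\id$ and $\mu_{gf}=\mu_g\circ g_\otimes(\mu_f)$;
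\item $\mu_{f'}=\mu_f|_{Y'}$ whenever $f'$ is a base change of $f$ along a morphism $Y'\to Y$ in $\cC$.
\end{enumerate}
A morphism is a morphism in $\HI_0(k)$ that commutes with the $\mu_f$.
\end{lemma}
\begin{proof}
By (B5), the sections in question land in the full subcategory $\mathcal E^\heart\subset\mathcal E$ of pairs $(X,P)$ with $P\in\SH(X)^{\eff\heart}$. The fibre of $\Map((X,P),(Z,Q))\to\Map(X,Z)$ over a span $(p,f)$ is $\Map(f_\otimes p^*P,Q)$. This space is discrete, since $f_\otimes p^*P$ is very effective and $Q$ lies in the heart.

Consequently a section of $\mathcal E^\heart$ amounts to an object over each $X$ and a homotopy class of maps over each span, invariant under isomorphisms of spans and compatible with identities and composition. Morphisms of sections are described in the same way, and form discrete spaces. The cocartesian condition identifies the object over $X$ with $M_X$, and the class over $(p,f)$ with a class $\mu_f$. The remaining conditions become (a) and (b).
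\end{proof}

By definition, an object of $T(k)$ is an $M\in\HI_0(k)$ with maps $N_f$, compatible with identities and composition, such that for each $f\colon X\to Y$ the family $(N_{f_T})_T$ is an $f$-operation on $(\Sm_k)_{/Y}$. We next recall \cite[Definition 17]{Bac21}, for the class of smooth quasi-projective morphisms.

\begin{definition}\label{def:second}
An object of $T^2_\cC(k)$ is an $M\in\HI_0(k)$ with maps $N_{f,V}\colon M(V)\to M(R_fV)$, for $f\colon X\to Y$ finite \'etale in $\cC$ and $V\in\SmQP_X$, subject to three conditions.
\begin{enumerate}
\item $N_{\id,V}=\id$ and $N_{gf,V}=N_{g,R_fV}\circ N_{f,V}$.
\item Let $f'\colon X'\to Y'$ be a base change of $f$ in $\cC$, let $V'\in\SmQP_{X'}$, and let $a\colon V'\to V$ cover $X'\to X$. Then $N_{f',V'}\circ a^*=c^*\circ N_{f,V}$, where $c\colon R_{f'}V'\to R_fV$ is the induced map.
\item $N_{f,V}\circ\tr_q=\tr_{R_fq}\circ N_{f,V'}$ for every finite \'etale $q\colon V'\to V$.
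\end{enumerate}
Morphisms are the morphisms in $\HI_0(k)$ that commute with all $N_{f,V}$.
\end{definition}

Fix $f$. By the adjunction between base change and Weil restriction, natural families $(N_{f,V})_{V\in\SmQP_X}$ correspond to natural families $(N_T)_{T\in\SmQP_Y}$. Explicitly, $N_T$ is $N_{f,X_T}$ followed by pullback along the unit, and $N_{f,V}$ is pullback along the counit followed by $N_{R_fV}$.

Under this correspondence, condition (3) is the distributivity law. In one direction, apply (3) to $A\to X_T$ and pull back along $T\to R_fX_T$. In the other, apply distributivity with $T=R_fV$ and $A=X_T\times_VV'$, for which $R=R_fV'$. The operation $N^\mu$ corresponds to the maps $m\mapsto\mu\circ f_\otimes(m)$, where $m\in M(V)$ is viewed as a map $\Sigma^\infty_+V\to M_X$.

Thus an object of $T(k)$ or of $T^2_\cC(k)$ has an $f$-operation for each $f$. We call the object \emph{homogeneous} if all these operations are. The forgetful functors $\rho$ send $(M,\mu_f)$ to $M$ with the operations $N^{\mu_f}$.

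\begin{theorem}\label{thm:main}
Let $k$ be any field. The functors
\[ \rho\colon\NAlg(\HI_0(k))\to T(k)\qquad\text{and}\qquad\rho\colon\NAlg_\cC(\HI_0(k))\to T^2_\cC(k) \]
are fully faithful, and their essential images consist of the homogeneous objects. If $\chr k\ne2$, both are equivalences.
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:discrete}, and Theorem \ref{thm:represent} with $\cT=(\Sm_k)_{/Y}$ for the first functor and $\cT=\SmQP_Y$ for the second.

\textbf{Full faithfulness.}
Let $(M,\mu_f)$ and $(M',\mu'_f)$ be normed, and let $\phi\colon M\to M'$ be a morphism in $\HI_0(k)$. The classes $\phi\circ\mu_f$ and $\mu'_f\circ f_\otimes(\phi)$ in $[f_\otimes M_X,M'_Y]$ induce the operations $\phi\circ N^{\mu_f}$ and $N^{\mu'_f}\circ\phi$. By Theorem \ref{thm:represent}, the classes agree if and only if the operations do.

\textbf{The essential image.}
Objects in the image are homogeneous by Lemma \ref{lem:Nmu}. Conversely, let $M$ be homogeneous. Theorem \ref{thm:represent} provides unique classes $\mu_f$ inducing the given operations. The two sides of each identity in Lemma \ref{lem:discrete}(a) induce the same operation, so these identities hold.

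For (b), we must show that $\mu_f|_{Y'}$ induces the given $f'$-operation. For $T(k)$ this is immediate, since both are obtained by restricting the $f$-operation to $(\Sm_k)_{/Y'}$.

For $T^2_\cC(k)$, let $N'_{f',V'}$ be the maps induced by $\mu_f|_{Y'}$. An operation is determined by its values on affine $T$, so it suffices to compare $N'_{f',V'}$ with $N_{f',V'}$ for affine $V'$. Put $V=V'\times X\in\SmQP_X$, and let $a\colon V'\to V$ be the graph of $V'\to X$. Then
\[ N'_{f',V'}\circ a^*=c^*\circ N_{f,V}=N_{f',V'}\circ a^*. \]
The first equality holds because $f_\otimes$ commutes with base change, and the second is Definition \ref{def:second}(2). Since $a$ has a retraction, $a^*$ is surjective. This proves (b).

If $\chr k\ne2$, every object is homogeneous by Theorem \ref{thm:represent}.
\end{proof}

\section{Characteristic two}\label{sec:two}

In this section $\chr k=2$. We first simplify the homogeneity condition, and then show that it can fail.

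\begin{lemma}\label{lem:two}
Let $M\in\HI_0(k)$, $X\in\Sm_k$ and $m\in M(X)$. Then $2\lra{u}m=2m$ for all $u\in\cO(X)^\times$, and $\tr_qq^*m=dm$ for all finite \'etale $q\colon A\to X$ of degree $d$.
\end{lemma}
\begin{proof}
We may check this over a function field $K$. The first claim follows from the relation $\lra{u}+\lra{-u}=1+\lra{-1}$ in $GW(K)$.

For the second, by (B4) it suffices to show that the trace form of a finite separable field extension $L/K$ is $\lra{1,\dots,1}$. We have $\mathrm{Tr}(x^2)=\mathrm{Tr}(x)^2$, and $\mathrm{Tr}\ne0$. So the form is not alternating, and is therefore diagonalizable. Its diagonal entries are squares.
\end{proof}

In particular, if $2$ is invertible on $M$, then all the $\lra{u}$ act as the identity and homogeneity is automatic. So the statement of \cite[Corollary 43]{Bac21}, with $e$ inverted, holds over every field.

\begin{proposition}\label{prop:bilinear}
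An object $M\in T(k)$ is homogeneous if and only if $(\lra{u}a)\cdot b=\lra{u}(a\cdot b)$ for all $X\in\Sm_k$, $u\in\cO(X)^\times$ and $a,b\in M(X)$.
\end{proposition}
\begin{proof}
The condition is a special case of homogeneity for the fold map $X\amalg X\to X$. Conversely, assume that it holds. Then $\lra{u}$ acts as multiplication by $\lra{u}_M:=\lra{u}1$, and $u\mapsto\lra{u}_M$ is a homomorphism to the units of $M(X)$. Norms are multiplicative. So for $f\colon X\to Y$ finite \'etale we must show that
\[ \delta_f(u):=N_f(\lra{u}_M)-\lra{\Nm(u)}_M\in M(Y) \]
is zero. The class $\delta_f(u)$ commutes with base change and vanishes if $f$ is split. The units $u$ with $\delta_f(u)=0$ form a subgroup. The morphisms $f$ with $\delta_f=0$ are closed under composition and disjoint unions. We may assume that $Y=\Spec K$ for a function field $K$, and that $X=\Spec L$ for a field $L$.

\textbf{Degree two.}
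Let $\wp\colon\A^1\to\A^1$ be the Artin--Schreier cover $\theta\mapsto\theta^2+\theta$, and let $c$ be the coordinate of $\Gm$. The class $\delta_{\wp\times\Gm}(c)\in M(\A^1\times\Gm)$ vanishes on $0\times\Gm$, where the cover is split. So it is zero by homotopy invariance. Every separable quadratic extension is a base change of $\wp$, and therefore $\delta_f(u)=0$ for $u\in K^\times$.

Next let $\wp'\colon\A^1\setminus\{0,1\}\to\Gm$ be the restriction of $\wp$, and put $\delta=\delta_{\wp'}(\theta)\in M(\Gm)$. The pullback of $\delta$ along $\wp'$ is zero, since $\wp'$ splits itself. The map $\wp\colon\A^1\setminus\{1\}\to\A^1$ is an \'etale neighbourhood of $0$. So $\delta$ glues with the zero section on $\A^1\setminus\{1\}$ to a section of $M$ over $\A^1$. This section vanishes at $0$, and hence $\delta=0$.

If $u\in L$ has trace $1$, then $u^2+u=\Nm(u)\in K^\times$, and the pair $(f,u)$ is a base change of $(\wp',\theta)$. Thus $\delta_f(u)=0$. Such elements and $K^\times$ generate $L^\times$, so $\delta_f=0$.

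\textbf{Arbitrary degree.}
Let $d=[L:K]$. The Weil restriction of $X\amalg X$ along $f$ has degree $2^d$. Distributivity and Lemma \ref{lem:two} therefore give $N_f(2)=2^d$. Applying $N_f$ to the equation $2\lra{u}_M=2$, we obtain $2^dN_f(\lra{u}_M)=2^d$. Since also $2^d\lra{\Nm(u)}_M=2^d$, it follows that $2^d\delta_f(u)=0$.

Let $K'$ be the fixed field of a Sylow $2$-subgroup of the Galois group of a Galois closure of $L/K$. Then $L\otimes_KK'$ is a product of towers of quadratic extensions of $K'$. So $\delta_f(u)$ vanishes over $K'$, by the case of degree two. By Lemma \ref{lem:two} it is killed by the odd number $[K':K]$. Hence $\delta_f(u)=0$.
\end{proof}

\begin{example}\label{ex:counter}
The motivic cohomology spectrum $H\Z$ lies in $\HI_0(k)$; see \cite{Bac17} for the prime field, and use essentially smooth base change. Its sections are the locally constant integer functions. The transfers sum over geometric fibres, and the classes $\lra{u}$ act trivially. We shall make $H\Z\oplus M$ into a Tambara functor, for any $M\in\HI_0(k)$.

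Let $f\colon X\to Y$ be finite \'etale and $n\in H\Z(X)$. Define locally constant functions on $Y$ and on $X$, in terms of geometric points, by
\[ (N_fn)(y)=\prod_{f(x)=y}n(x),\qquad n^f(x)=\prod_{f(x')=f(x),\ x'\ne x}n(x'). \]
For $m\in M(X)$ put
\[ N_f(n,m)=\bigl(N_fn,\ \tr_f(n^f\cdot m)\bigr). \]
This is compatible with identities and base change. It is compatible with composition because $n^{gf}=n^f\cdot f^*((N_fn)^g)$.

To check distributivity, let $q\colon A\to X$ be finite \'etale, let $r\colon R\to Y$ and $e\colon X_R\to A$ be as in Definition \ref{def:operation}, and let $(n,m)$ be a section over $A$. On the first coordinate, distributivity is the expansion of a product of sums. The same expansion, with one factor left out, gives
\[ \tr_e\bigl((e^*n)^{f_R}\bigr)=q^*\bigl((\tr_qn)^f\bigr). \]
Here $e$ is finite \'etale. By Lemma \ref{lem:two}, we have $\tr_e(c\cdot e^*m)=\tr_e(c)\cdot m$ for every locally constant function $c$ on $X_R$. Since $r\circ f_R=f\circ q\circ e$, the second coordinate of $\tr_rN_{f_R}(e^*(n,m))$ is
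\[ \tr_f\tr_q\tr_e\bigl((e^*n)^{f_R}\cdot e^*m\bigr)=\tr_f\bigl((\tr_qn)^f\cdot\tr_qm\bigr). \]
This is the second coordinate of $N_f(\tr_q(n,m))$. So $H\Z\oplus M\in T(k)$, with multiplication $(n,m)(n',m')=(nn',nm'+n'm)$.

Now take $M=\E(\Spec k)$, so that $M(k(t))=GW(k(t))$. Over $\Gm$ we have
\[ (\lra{t}(1,0))\cdot(0,1)=(0,1),\qquad\lra{t}\bigl((1,0)\cdot(0,1)\bigr)=(0,\lra{t}). \]
These differ, because $t$ is not a square in $k(t)$. So $H\Z\oplus M$ is not homogeneous, and it does not come from a normed spectrum.
\end{example}

\begin{remark}
Restricting the operations of this example gives an object of $T^2_\cC(k)$ for every $\cC$. It already fails to be homogeneous for the fold map of $\Spec k$. Thus, for each $\cC$, the functor $\NAlg_\cC(\HI_0(k))\to T^2_\cC(k)$ is an equivalence if and only if $\chr k\ne2$.
\end{remark}

\end{document}
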